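\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HSn}[1]{\norm{#1}_{\mathrm{HS}}}
\newcommand{\ex}[1]{\EE\bigl[#1\bigr]}

\title{A Short Proof of Localization\\ for Gaussian Random Band Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
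We give a short, self-contained proof of the theorem of Cipolloni, Peled,
Schenker and Shapiro that $N\times N$ Gaussian random band matrices of band
width $W$ are localized when $W\ll N^{1/4}$. It consists of a triangular change
of variables, built from Drogin's rank-one shift, and H\"older's inequality. At
bounded energies the same argument covers the whole range $W\ll N^{1/2}$.
\end{abstract}

\section{Introduction}

Let $n,W\in\NN$ and $N:=nW$. Take independent $W\times W$ matrices
$V_1,\dots,V_n$ from the GUE and $T_1,\dots,T_{n-1}$ from the complex Ginibre
ensemble, normalized as in \eqref{eq:density} below, and form the $N\times N$
matrix
\begin{equation}\label{eq:H}
H:=\begin{bmatrix}
V_1&-T_1^*&&\\
-T_1&V_2&\ddots&\\
&\ddots&\ddots&-T_{n-1}^*\\
&&-T_{n-1}&V_n
\end{bmatrix}.
\end{equation}
This is Wegner's orbital model \cite{Wegner}. Our aim is a simple proof of the
following result.

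\begin{thm}[Cipolloni, Peled, Schenker and Shapiro \cite{CPSS}]\label{thm:CPSS}
For every compact $S\subseteq\CC$ and $s\in(0,1/6]$ there are $C<\infty$ and
$\mu>0$ such that, for all $n\ge1$ and $W\ge2$,
\[
\sup_{z\in S}\ex{|(H-z)^{-1}_{ij}|^s}\le W^C\exp\Bigl(-\mu\frac{|i-j|}{W^4}\Bigr)
\qquad(i,j\in\{1,\dots,N\}).
\]
\end{thm}

The proof gives $W^2$ in place of $W^4$ at no extra cost. The precise statement
is Theorem~\ref{thm:main}, which also includes $W=1$ and energies that grow
with $W$.

\subsection{Background}

A band matrix is diagonal at one extreme of the band width and mean-field at the
other. Numerical and supersymmetric studies \cite{CMI,FM} predicted that its
bulk eigenvectors extend over about $W^2$ sites, so that localization gives way
to delocalization at $W\approx\sqrt N$. Following Aizenman and Molchanov
\cite{AM}, localization is usually proved by bounding a fractional moment of the
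Green's function, as in Theorem~\ref{thm:CPSS}. The passage from such bounds to
eigenvector decay and dynamical localization is standard
\cite[Theorem A.1]{ASFH}, and we do not repeat it.

\subsection{Our approach: a triangular shift and H\"older's inequality}

The mechanism can be seen in one variable. Let $X$ have a density $p>0$ on $\RR$.
For any $t$,
\[
e^{\xi}p(\xi)^3=\bigl[e^{\xi+t}p(\xi+t)\bigr]\,\bigl[p(\xi-t)\bigr]\,
\Bigl[p(\xi)\,\frac{e^{-t}p(\xi)^2}{p(\xi+t)p(\xi-t)}\Bigr].
\]
Taking cube roots and integrating, we get from H\"older's inequality
\begin{equation}\label{eq:toy}
\ex{e^{X/3}}^3\le\ex{e^X}\;\EE\Bigl[\frac{e^{-t}\,p(X)^2}{p(X+t)p(X-t)}\Bigr].
\end{equation}
In the last expectation the gain $e^{-t}$ is of first order in $t$, while the
loss from the ratio of densities is of second order. A bound on one moment
therefore yields a better bound on a lower moment.

We apply this idea with $e^X$ a power of the Green's function, which we shift by
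stretching one row of each $T_j$. The main point is to let the choice of row, and
the decision whether to stretch it, be independent of $T_1,\dots,T_j$ in suitable
coordinates. The shift is then triangular and linear in each block, so the
Jacobians of the forward and backward shifts cancel exactly. Moreover, the gain
and the loss are averaged under the original law of $H$, and both are bounded
pointwise by sums of independent variables.

\subsection{Prior results on random band matrices}

Schenker \cite{Schenker} proved localization for $W\ll N^{1/8}$, developing a
proposal of Aizenman to combine an a-priori moment bound with a lower bound on
logarithmic fluctuations. The exponent was raised to $1/7$ in \cite{PSSS}, and to
$1/4$ in \cite{CPSS} and independently by Chen and Smart \cite{CS}. Drogin
\cite{Drogin} reached the sharp exponent $1/2$ at bounded energies, for a class
of real matrices whose entries need not be Gaussian. Delocalization for
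$W\gg N^{1/2}$ is due to Yau and Yin \cite{YY}. Models with deterministic hopping
are treated by other methods in \cite{Drogin2,Yin}.

The work closest to ours is \cite{Drogin}. The rank-one shift along the solution
comes from there, as does the observation that its cost involves a Schur
complement applied to a single vector. The dichotomy in
Lemma~\ref{lem:pointwise}(a) is our version of the step that controls this
quantity in \cite{Drogin}. The Schur complement coordinates are those of
\cite{Schenker}. Pairs of opposite shifts go back to Pfister \cite{Pfister}, and
were brought to band matrices, with cut-offs, in \cite{CPSS}. Sabot \cite{Sabot}
combined shifts with H\"older's inequality, much as in \eqref{eq:toy}, for the
vertex-reinforced jump process, following \cite{MS,MR}.

What is new here is the triangular cut-off and its use with \eqref{eq:toy}, which
make a lower bound on fluctuations unnecessary. Compared with \cite{CPSS}, we need
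no tilted measures, no Jacobian or injectivity estimates, no large deviation count
of good blocks and no sharp Wegner estimate. Compared with \cite{CS,Drogin}, we
need no conditional densities, no anti-concentration lemma, and no conversion of
fluctuations into moment bounds. All blocks of the Green's function are treated
at once, without a reduction to the corner block.

\subsection{Organization of the paper}

Section~\ref{sec:main} states the main result and deduces Theorem~\ref{thm:CPSS}.
Section~\ref{sec:reduction} reduces it to an estimate at real energies, which is
proved in Section~\ref{sec:estimate}. Two standard lemmas are proved in
Appendix~\ref{sec:technical}. Section~\ref{sec:general}, which the main result
does not use, treats real entries and triangular hopping.

\subsection{Notations and conventions}

We write $\norm{\cdot}$ for the Euclidean and operator norms, and
$\HSn{A}^2:=\tr A^*A$. A scalar added to a matrix stands for that multiple of the
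identity. From now on $C,c>0$ are absolute constants that may change from line to
line, while $C_0,C_1\ge1$ are fixed absolute constants.

\section{Main results}\label{sec:main}

As in \cite{CPSS}, the Hermitian matrices $V_j$ and the complex matrices $T_j$
have the joint Lebesgue density
\begin{equation}\label{eq:density}
p:=\frac1Z\,e^{-WU},\qquad U:=\sum_{j=1}^n\HSn{V_j}^2+\sum_{j=1}^{n-1}\HSn{T_j}^2 .
\end{equation}
Let $G(x,y;z)$ be the $W\times W$ block of $(H-z)^{-1}$ in position $(x,y)$. For
each $z$ it exists almost surely, since $\det(H-z)$ is a nonzero polynomial in the
entries.

\begin{thm}\label{thm:main}
For all $n,W\ge1$, $z\in\CC$ and $s\in(0,1/6]$,
\begin{equation}\label{eq:main}
\ex{\norm{G(x,y;z)}^s}\le 2W^3\exp\Bigl(-\frac{cs\,|x-y|}{(1+|z|^2)W}\Bigr)
\qquad(x,y\in\{1,\dots,n\}).
\end{equation}
\end{thm}

If the entry $(i,j)$ lies in the block $(x,y)$, then $|i-j|\le W(|x-y|+1)$. Hence
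\eqref{eq:main} implies Theorem~\ref{thm:CPSS}, with $W^2$ in place of $W^4$. It
also contains the block estimate \cite[Theorem 2.1]{CPSS}, which asserts decay on
the scale $|x-y|\approx W^3$ for real $z=O(\sqrt W)$: for such $z$ the
denominator in \eqref{eq:main} is $O(W^2)$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:reduction}

\subsection{Two a-priori bounds}

We use two standard facts, both proved in Appendix~\ref{sec:technical}.

\begin{lem}\label{lem:apriori}
For all $E\in\RR$ and all $x,y$, we have $\ex{\norm{G(x,y;E)}^{1/2}}\le4W$.
\end{lem}

\begin{lem}\label{lem:norms}
For $0<\varepsilon\le1/24$, we have
$\ex{\exp(\varepsilon(1+\norm{T_j}+\norm{V_{j+1}})^2)}\le e^{C\varepsilon}$.
\end{lem}

\subsection{Reduction to real energies}

The main estimate is the following.

\begin{prop}\label{prop:main}
For $E\in\RR$, $x\le y$ and any unit vector $w\in\CC^W$,
\begin{equation}\label{eq:real}
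\ex{\norm{G(x,y;E)w}^{1/6}}\le2W^{1/3}\exp\Bigl(-\frac{c\,|x-y|}{(1+E^2)W}\Bigr).
\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f(z)$ be an entry of $G(x,y;z)$ and put $m(z):=\ex{|f(z)|^{1/6}}$. For real
$E$ we have $G(y,x;E)=G(x,y;E)^*$, so $m(E)$ is at most the right side of
\eqref{eq:real} for either order of $x$ and $y$.

For $z=a+\mathrm{i}b$ with $b\ne0$ we use subharmonicity (compare
\cite[Remark 2.3]{CPSS}). Let $\omega(\mathrm{d}E):=\pi^{-1}|b|\,|E-z|^{-2}\dif E$
be the Poisson measure. Since $f$ is rational with only real poles,
$\log|f(z)|\le\int\log|f|\dif\omega$. The interval $I:=[a-|b|,a+|b|]$ has
$\omega(I)=1/2$, so Jensen's inequality on $I$ and on its complement gives
\[
|f(z)|^{1/6}\le\Bigl(2\int_I|f|^{1/6}\dif\omega\Bigr)^{1/2}
\Bigl(2\int_{\RR\setminus I}|f|^{1/6}\dif\omega\Bigr)^{1/2}.
\]
By Cauchy--Schwarz, $m(z)^2\le\sup_Im\cdot\sup_\RR m\le 2W^{1/3}\sup_I m$. As
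$E^2\le2|z|^2$ on $I$, the bound \eqref{eq:real} holds for $m(z)$ with $|z|$ in
place of $E$ and $c/4$ in place of $c$.

Finally, $\norm{G}^{1/6}$ is at most the sum of $|f|^{1/6}$ over the $W^2$ entries
of the block, and $\ex{\norm{G}^s}\le\ex{\norm{G}^{1/6}}^{6s}$. This gives
\eqref{eq:main}.
\end{proof}

\section{The proof of the main estimate, Proposition \ref{prop:main}}
\label{sec:estimate}

Fix $E$, $x\le y$ and $w$, and set $\psi_j:=G(j,y;E)w$. Sums $\sum_j$ run over
$x\le j<y$.

\subsection{Replacing $V$ with $\Gamma$}

Define the Hermitian matrices
\begin{equation}\label{eq:Gamma}
\Gamma_1:=V_1-E,\qquad\Gamma_{j+1}:=V_{j+1}-E-T_j\Gamma_j^{-1}T_j^*\qquad(1\le j<n).
\end{equation}
For fixed $T$, the map $V\mapsto\Gamma$ is a succession of translations, so it
preserves Lebesgue measure and each $\Gamma_j$ is almost surely invertible. We
take $(\Gamma,T)$ as coordinates. Their density is still $p$, where $V_{j+1}$ is
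now the function of $\Gamma_j,\Gamma_{j+1},T_j$ given by \eqref{eq:Gamma}.

With $T_0=T_n=0$, the vectors $\psi_j$ solve
\begin{equation}\label{eq:rows}
(V_j-E)\psi_j-T_{j-1}\psi_{j-1}-T_j^*\psi_{j+1}=\one_{\{j=y\}}\,w\qquad(1\le j\le n).
\end{equation}
By induction on $j$,
\begin{equation}\label{eq:recursion}
\Gamma_j\psi_j=T_j^*\psi_{j+1},\qquad
\Gamma_{j+1}\psi_{j+1}=(V_{j+1}-E)\psi_{j+1}-T_j\psi_j\qquad(1\le j<y).
\end{equation}
Indeed, the first identity and \eqref{eq:Gamma} give the second, and the second
and \eqref{eq:rows} give the first at the next index. Row $y$ of \eqref{eq:rows}
thus reads $\Gamma_y\psi_y-T_y^*\psi_{y+1}=w$. Together with the rows $j>y$ it
forms a linear system for $\psi_y,\dots,\psi_n$, with determinant
$\prod_{j\ge y}\det\Gamma_j\neq0$, whose coefficients do not involve
$T_1,\dots,T_{y-1}$. Using \eqref{eq:recursion} we conclude:
\begin{equation}\label{eq:triangular}
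\text{for $j\le y$, the vector $\psi_j$ is a function of $\Gamma$ and $(T_k)_{k\ge j}$ only.}
\end{equation}
The rational function $\psi_y$ equals $\Gamma_y^{-1}w\ne0$ at $T=0$, and the $T_j$
are almost surely invertible. So almost surely $\psi_j\ne0$ for all $j\le y$, and
we may put $v_j:=\psi_j/\norm{\psi_j}$.

\subsection{Plus-minus deformations}

Let $K\ge1$ and $\delta\in(0,1]$ be parameters, to be chosen below. Set
\[
P_j:=v_jv_j^*,\qquad\chi_j:=\one_{\{\norm{\Gamma_jv_j}\le K\}},\qquad
F:=\sum_j\chi_{j+1}.
\]
We keep $\Gamma$ fixed and deform the hopping matrices by
\begin{equation}\label{eq:shift}
T_j^\pm:=\exp(\pm\delta\chi_{j+1}P_{j+1})\,T_j\qquad(x\le j<y),
\end{equation}
with $T_j^\pm:=T_j$ for the other $j$. For a function $g$ of $(\Gamma,T)$ write
$g^\pm:=g(\Gamma,T^\pm)$, and let
\[
\calR:=U^++U^--2U .
\]
The analogue of \eqref{eq:toy} is the following.

\begin{lem}\label{lem:holder}
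$\displaystyle\ex{\norm{\psi_x}^{1/6}}^3\le
\ex{\norm{\psi_x}^{1/2}}\;\ex{e^{W\calR-\delta F/2}}$.
\end{lem}

\begin{proof}
We have $\psi_y^\pm=\psi_y$ by \eqref{eq:triangular}, and
$(T_j^\pm)^*\psi_{j+1}=e^{\pm\delta\chi_{j+1}}T_j^*\psi_{j+1}$ by
\eqref{eq:shift}. Descending from $y$ to $x$ with the first identity in
\eqref{eq:recursion}, we find $\psi_x^\pm=e^{\pm\delta F}\psi_x$.

By \eqref{eq:triangular}, $\chi_{j+1}$ and $P_{j+1}$ do not depend on
$T_1,\dots,T_j$. With the other variables fixed, $T_j\mapsto T_j^\pm$ is
therefore linear. In an orthonormal basis starting with $v_{j+1}$ it multiplies
the first row by $e^{\pm\delta\chi_{j+1}}$, so its real determinant is
$e^{\pm2W\delta\chi_{j+1}}$. Substituting in $T_x$, then in $T_{x+1}$, and so on,
we obtain for every measurable $g\ge0$
\begin{equation}\label{eq:substitution}
\int g^\pm\,e^{\pm2W\delta F}\dif\Gamma\dif T=\int g\dif\Gamma\dif T .
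\end{equation}
Since $p^+p^-=p^2e^{-W\calR}$, we have the identity
\[
\norm{\psi_x}^{1/2}p^3=
\Bigl[\norm{\psi_x^+}^{1/2}p^+e^{2W\delta F}\Bigr]
\Bigl[p^-e^{-2W\delta F}\Bigr]
\Bigl[p\,e^{W\calR-\delta F/2}\Bigr].
\]
Take cube roots, integrate, and apply H\"older's inequality with exponents
$(3,3,3)$. By \eqref{eq:substitution}, the first bracket has integral
$\ex{\norm{\psi_x}^{1/2}}$ and the second has integral $1$.
\end{proof}

\subsection{The gain $F$ and the remainder $\calR$}

Both quantities are controlled by the independent random variables
\[
\rho_j:=K^{-2}\bigl(|E|+\norm{T_j}+\norm{V_{j+1}}\bigr)^2 .
\]

\begin{lem}\label{lem:pointwise}
Almost surely,
\[
\text{\rm(a)}\quad 2F+1\ge\sum_j(1-\rho_j),\qquad\qquad
\text{\rm(b)}\quad \calR\le C_1\delta^2K^2\sum_j(1+\rho_j).
\]
\end{lem}

\begin{proof}
(a) If $\norm{\psi_{j+1}}\le\norm{\psi_j}$, the first identity in
\eqref{eq:recursion} gives $\norm{\Gamma_jv_j}\le\norm{T_j}$. Otherwise the
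second gives $\norm{\Gamma_{j+1}v_{j+1}}\le\norm{V_{j+1}}+|E|+\norm{T_j}$. So if
$\rho_j\le1$, at least one of $\chi_j,\chi_{j+1}$ equals $1$. Hence
$\chi_j+\chi_{j+1}\ge1-\rho_j$ in all cases, and we sum over $j$.

(b) The matrix $T_j$ enters $U$ only through $\HSn{T_j}^2+\HSn{V_{j+1}}^2$. These
two terms contribute nothing to $\calR$ if $\chi_{j+1}=0$, so suppose
$\chi_{j+1}=1$. Write $v:=v_{j+1}$, $P:=P_{j+1}$ and $A:=T_j\Gamma_j^{-1}T_j^*$.
Then
\[
T_j^\pm=e^{\pm\delta P}T_j,\qquad
V_{j+1}^\pm=V_{j+1}+e^{\pm\delta P}Ae^{\pm\delta P}-A .
\]
In an orthonormal basis starting with $v$, only the first row of $T_j$ and the
first row and column of $V_{j+1}$ change. Each such entry $h$ becomes
$h^\pm=h+(e^{\pm t}-1)a$, where $t\in\{\delta,2\delta\}$ and $a$ is the
corresponding entry of $T_j$ or of $A$, respectively. Now
\begin{equation}\label{eq:entry}
|h^+|^2+|h^-|^2-2|h|^2=4(\cosh t-1)\bigl(\operatorname{Re}(\bar ha)+|a|^2\cosh t\bigr)
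\le C\delta^2\bigl(|h|^2+|a|^2\bigr).
\end{equation}
As $V_{j+1}$ and $A$ are Hermitian, the contribution to $\calR$ is at most
\[
C\delta^2\bigl(\norm{T_j^*v}^2+\norm{V_{j+1}v}^2+\norm{Av}^2\bigr).
\]
Since $A=V_{j+1}-E-\Gamma_{j+1}$ and $\chi_{j+1}=1$, we have
$\norm{Av}\le\norm{V_{j+1}}+|E|+K$. This proves (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Choose
\[
K:=C_0(1+|E|),\qquad\delta:=\frac1{8C_1K^2W}.
\]
Then $\rho_j\le C_0^{-2}(1+\norm{T_j}+\norm{V_{j+1}})^2$, so by
Lemma~\ref{lem:norms} we can fix $C_0$ such that $\ex{e^{3\rho_j}}\le2$. By
Lemma~\ref{lem:pointwise},
\[
W\calR-\frac{\delta F}2\le\frac\delta8\sum_j(1+\rho_j)+\frac\delta4
-\frac\delta4\sum_j(1-\rho_j)=\frac\delta4+\frac\delta8\sum_j(3\rho_j-1).
\]
Independence and Jensen's inequality give
\[
\ex{e^{W\calR-\delta F/2}}\le e^{\delta/4}\prod_{j=x}^{y-1}\ex{e^{3\rho_j-1}}^{\delta/8}
\le2\,(2/e)^{\delta|x-y|/8}.
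\]
Lemmas~\ref{lem:holder} and~\ref{lem:apriori} now yield
$\ex{\norm{\psi_x}^{1/6}}^3\le8W(2/e)^{\delta|x-y|/8}$, which implies
\eqref{eq:real}.
\end{proof}

\section{Generalizations}\label{sec:general}

The shift \eqref{eq:shift} does not preserve triangular matrices, but a scalar
shift, as used in \cite{CPSS}, does. With it our argument covers the other
Gaussian models named in \cite[Section 8]{CPSS}, with the exponent found there and
uniformly in the energy. We do not consider mixtures of Gaussians.

Let $\FF\in\{\RR,\CC\}$ and let $\mathcal V$ be a real-linear subspace of
$\FF^{W\times W}$, for instance the triangular matrices. Let the $V_j$ be
self-adjoint matrices over $\FF$ and let $T_j\in\mathcal V$, with density
\eqref{eq:density} on these spaces.

\begin{thm}\label{thm:general}
For this model, for all $n,W\ge1$, $z\in\CC$, $s\in(0,1/6]$ and all $x,y$,
\[
\ex{\norm{G(x,y;z)}^s}\le2W^3\exp\bigl(-cs\,|x-y|/W^3\bigr).
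\]
\end{thm}

Here, and only here, we use an outside estimate. By \cite[Theorem 1]{APSSS}, for
every deterministic self-adjoint $B\in\FF^{W\times W}$ and every $K\ge1$,
\begin{equation}\label{eq:APSSS}
\PP\bigl[\HSn{(V_j+B)^{-1}}>KW\bigr]\le C/K .
\end{equation}

\begin{proof}
The proofs of Lemmas~\ref{lem:apriori} and~\ref{lem:norms} apply as written. In
\eqref{eq:shift} take $P_j$ to be the identity and
$\chi_j:=\one_{\{\HSn{\Gamma_j+E}\le K^3W\}}$; the vectors $v_j$ are not needed.
Lemma~\ref{lem:holder} holds with the same proof, with $\dim_\RR\mathcal V$ in
place of $2W$. Put
\[
\rho_j:=K^{-2}(\norm{T_j}+\norm{V_{j+1}})^2,\qquad
b_j:=\one_{\{\HSn{\Gamma_j^{-1}}>KW\}} .
\]
If $\rho_j\le1$ and $b_j=0$, then \eqref{eq:Gamma} gives
$\HSn{\Gamma_{j+1}+E}\le\sqrt W\norm{V_{j+1}}+KW\norm{T_j}^2\le K^3W$. Thus
$\chi_{j+1}\ge1-\rho_j-b_j$. When $\chi_{j+1}=1$ we sum \eqref{eq:entry} over all
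entries and use $\HSn{A}\le\HSn{V_{j+1}}+K^3W$. In place of
Lemma~\ref{lem:pointwise} we obtain, enlarging $C_1$ if necessary,
\[
F+1\ge\sum_j(1-\rho_j-b_{j+1}),\qquad\calR\le C_1\delta^2K^6W^2\sum_j(1+\rho_j).
\]
With $\delta:=(8C_1K^6W^3)^{-1}$ it follows that
\[
W\calR-\frac{\delta F}2\le\frac\delta2+\frac\delta8\sum_j(5\rho_j+4b_{j+1}-3).
\]
Let $\mathcal F_j$ be generated by $V_1,\dots,V_j$ and $T_1,\dots,T_{j-1}$. The
$j$th summand is $\mathcal F_{j+1}$-measurable. By Cauchy--Schwarz,
\eqref{eq:APSSS} and Lemma~\ref{lem:norms},
\[
\ex{e^{5\rho_j+4b_{j+1}}\mid\mathcal F_j}\le
\ex{e^{10\rho_j}}^{1/2}(1+e^8C/K)^{1/2}\le e
\]
if $K$ is a large absolute constant. Successive conditioning and Jensen's
inequality give $\ex{e^{W\calR-\delta F/2}}\le2e^{-\delta|x-y|/4}$. Hence
\eqref{eq:real} holds with $W^3$ in place of $(1+E^2)W$, and we conclude as in
Section~\ref{sec:reduction}.
\end{proof}

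\appendix
\section{Technical results}\label{sec:technical}

The first proof is the usual averaging over the diagonal, as in
\cite{AM,Schenker}. The second is the usual net argument.

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Let $\Pi$ be the coordinate projection onto the blocks $x$ and $y$, and let
$r\le2W$ be its rank. Write $H=H'+u\Pi$ with $u:=\tr(\Pi H)/r$. By
\eqref{eq:density}, $u$ is independent of $H'$ and has density
$\sqrt{Wr/\pi}\,e^{-Wru^2}\le W$. By the Schur complement formula, the
compression of $(H-E)^{-1}$ to the range of $\Pi$ is almost surely $(u+B)^{-1}$,
where $B$ is an $r\times r$ Hermitian matrix depending only on $H'$ and $E$. If
$\norm{G(x,y;E)}>t$, then $-u$ is within $1/t$ of an eigenvalue of $B$. This has
probability at most $2rW/t\le4W^2/t$. Therefore
\[
\ex{\norm{G(x,y;E)}^{1/2}}\le\int_0^\infty\min\{1,4W^2\tau^{-2}\}\dif\tau=4W .\qedhere
\]
\end{proof}

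\begin{proof}[Proof of Lemma \ref{lem:norms}]
Let $T\in\CC^{W\times W}$ have density proportional to $e^{-W\HSn{T}^2}$. The unit
sphere of $\CC^W$ has a $1/4$-net of at most $9^{2W}$ points, and
$\norm{T}\le2\max|u^*Tv|$ over $u,v$ in the net. Since
$\PP[|u^*Tv|>t]=e^{-Wt^2}$,
\[
\PP\bigl[\norm{T}>2t\bigr]\le\min\bigl\{1,(9^4e^{-t^2})^W\bigr\}\le9^4e^{-t^2},
\]
so $\ex{e^{\norm{T}^2/8}}\le C$. Each of $T_j$ and $V_{j+1}$ has the law of the
orthogonal projection of $T$ onto a real subspace. That projection is a
conditional expectation of $T$, so by convexity it obeys the same bound. By
independence and $(1+a+b)^2\le3(1+a^2+b^2)$, the lemma holds for
$\varepsilon=1/24$. Jensen's inequality gives it for smaller $\varepsilon$.
\end{proof}

\end{document}
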